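# Stationary logic is cofinality logic plus one real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magidor and Väänänen conjectured that large cardinals imply $C(\mathtt{aa})\subseteq C^2(\omega)$. These are the inner models built from stationary logic and from second order quantification over countable sets. We prove the conjecture from $\boldsymbol\Sigma^1_3$ determinacy. In fact, $C(\mathtt{aa})$ is constructible from a single real together with the class of ordinals of uncountable cofinality. The same hypothesis gives Club Determinacy. It also implies that $C(\mathtt{aa})$ is unchanged in every outer model that preserves uncountability of cofinalities.

## 1. Introduction

Kennedy, Magidor and Väänänen [KMV1] associate an inner model $C(\mathcal L)$ with a logic $\mathcal L$ by using $\mathcal L$-definability in Gödel's construction of $L$. We work in ZFC and put
$$S=\{\alpha:\operatorname{cf}\alpha>\omega\}.$$
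Three of these models concern us.

* The cofinality quantifier gives $C^*=L[S]$. Its relativization to a real $r$ is $C^*(r)=L[r,S]$.
* Stationary logic $\mathcal L(\mathtt{aa})$ gives $C(\mathtt{aa})\supseteq C^*$ [KMV2]. Here $\mathtt{aa}\,s\,\varphi(s)$ says that $\varphi$ holds on a club of countable subsets of the structure.
* Second order quantification over countable subsets and relations gives $C^2(\omega)\supseteq C^*$ [MV]. This model is contained in the Chang model.

A structure is *club determined* if it satisfies $\mathtt{aa}\,s\,\varphi\vee\mathtt{aa}\,s\,\neg\varphi$ for every $\mathcal L(\mathtt{aa})$-formula $\varphi$, with elements and countable subsets allowed as parameters. *Club Determinacy* says that every level of $C(\mathtt{aa})$ is club determined.

**Conjecture** (Magidor–Väänänen [MV, §2]). Large cardinals imply $C(\mathtt{aa})\subseteq C^2(\omega)$.

The difficulty is that $\mathtt{aa}$ quantifies over the clubs of $V$, which need not belong to the Chang model.

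### Previous results

Magidor and Väänänen proved that the reals of $C(\mathtt{aa})$ belong to $C^2(\omega)$, and that $C^2(\omega)\not\subseteq C(\mathtt{aa})$, if there is a proper class of Woodin cardinals. Under $\mathrm{MM}^{++}$ they proved the inclusion for subsets of $\omega_1$. They also showed that the inclusion can fail, even with a measurable cardinal.

Kennedy, Magidor and Väänänen [KMV2] proved Club Determinacy from a proper class of Woodin cardinals, and also from PFA. From a proper class of Woodin cardinals they proved that set forcing cannot change the theory of $C(\mathtt{aa})$. They showed that $\sigma$-closed forcing does not change the model itself. Goldberg and Steel [GS] proved from large cardinals that $C(\mathtt{aa})$ satisfies GCH, the Ultrapower Axiom and $V=\mathrm{HOD}$.

### New results

Our hypothesis is that all boldface $\boldsymbol\Sigma^1_3$ games on $\omega$ are determined. This follows from two Woodin cardinals with a measurable above them [MS], and from PFA [St].

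**Theorem A.** Assume $\boldsymbol\Sigma^1_3$ determinacy. There is a real $r$, definable without parameters in second order arithmetic, such that
$$C^*\subseteq C(\mathtt{aa})\subsetneq C^*(r)\subseteq C^2(\omega).$$
In particular, the Magidor–Väänänen conjecture holds. Moreover, $C(\mathtt{aa})\subsetneq C^*(M_1^\sharp)$.

**Theorem B.** Assume $\boldsymbol\Sigma^1_3$ determinacy in $V$. Let $V'$ be $V$ or any outer model of ZFC with the same ordinals, such as a set or class forcing extension. No determinacy is assumed in $V'$.

1. Club Determinacy holds in $V'$.
2. $C(\mathtt{aa})^{V'}$ and $C(\mathtt{aa})^V$ have the same reals and the same first order theory.
3. If $S^{V'}=S^V$, then $C(\mathtt{aa})^{V'}=C(\mathtt{aa})^V$, level by level.

### Method and credits

Two ideas from [KMV1, §5] drive the proof. First, in a model generated by indiscernibles, true cofinalities are controlled by the cofinalities of the indiscernibles. Second, generic iteration makes a countable model correct about an extended logic.

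We code $C(\mathtt{aa})$ by a class $B$ of ordinals. We then find a real $x$ such that membership of $t^{L[x]}(\bar\eta)$ in $B$ depends only on the term $t$ and the cofinality pattern of the indiscernibles $\bar\eta$. Determinacy gives this below the second uniform indiscernible (§6). A back-and-forth argument (§§3–4) shows that it then holds on all ordinals.

Section 3 is an infinitary variant of Seese's theorem that ordinals are club determined [Se]. That notion is due to Eklof and Mekler [EM]. The game in Lemma 6.2 is a form of Martin's argument for the strong partition property of $\omega_1$ (see [Ke]). Theorem 6.3 is in the spirit of Kunen's analysis of subsets of $u_\omega$ (see [So], [Z]). We prove all three in the forms needed here.

## 2. Homogeneous classes

Tuples from a well-order are finite and increasing. Suppose $x$ is a real and $x^\sharp$ exists. An *$x$-term* is a Skolem term of $(L[x],\in,x)$, with dummy variables allowed. Let $\mathrm{Ind}_x=\{\iota_\xi:\xi\in\mathrm{Ord}\}$ be the class of Silver indiscernibles. We write $\iota^x_\xi$ when $x$ needs to be shown. We use the following standard facts [Ka, §9].

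* **(I1)** $\mathrm{Ind}_x$ is closed and unbounded, $L_{\iota_\xi}[x]\prec L[x]$, and $\iota_\kappa=\kappa$ for every uncountable cardinal $\kappa$.
* **(I2)** For limit $\lambda$, $L_{\iota_\lambda}[x]$ is the set of values $t(\iota_{\bar\xi})$ with $\bar\xi<\lambda$.
* **(I3)** If $K$ is an infinite set of indiscernibles above $\alpha$, then $\alpha$ is the value of a term at indiscernibles each of which is $\le\alpha$ or in $K$.
* **(I4)** No indiscernible is the value of a term at other indiscernibles.

Every ordinal has one of four *kinds*: countable; equal to $\omega_1$; above $\omega_1$ and in $S$; above $\omega_1$ and outside $S$. The *pattern* of a tuple is its sequence of kinds. Part (a) of the next lemma is the argument used in [KMV1] to put $0^\sharp$ into $C^*$.

**Lemma 2.1.**

(a) If $\mu$ is an uncountable regular cardinal of $L[x]$ and is not a limit point of $\mathrm{Ind}_x$, then $\operatorname{cf}\mu=\omega$. Hence $\iota_\xi$ has the same kind as $\xi$.

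(b) If $\bar\eta$ is from $\mathrm{Ind}_x$ and $t(\bar\eta)$ is an ordinal, its kind depends only on $t$ and the pattern of $\bar\eta$.

*Proof.* (a) Choose an infinite $\delta<\mu$ with $\mathrm{Ind}_x\cap\mu\subseteq\delta$, and a countably infinite set $K$ of indiscernibles above $\mu$. For each term $t$ and tuple $\bar\kappa$ from $K$, the set $\mu\cap\{t(\bar\beta,\bar\kappa):\bar\beta<\delta\}$ belongs to $L[x]$ and has size $<\mu$ there. So it is bounded in $\mu$. By (I3), these countably many sets cover $\mu$. The statement about $\iota_\xi$ follows using (I1).

(b) We may assume that $\omega_1$ occurs in $\bar\eta$. Indiscernibility then decides how $t(\bar\eta)$ compares with $\omega_1$. Let $\mu(\bar\eta)=\operatorname{cf}^{L[x]}(t(\bar\eta))$. If $\mu(\bar\eta)=\eta_i$, this equation holds for all tuples, and $t(\bar\eta)\in S$ iff $\eta_i\in S$. Otherwise (I4) gives $\mu(\bar\eta)\notin\mathrm{Ind}_x$ for all tuples, and $t(\bar\eta)\notin S$ by (a). ∎

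**Definition.** A class $A\subseteq\mathrm{Ord}$ is *$x$-homogeneous below $\nu$* if, for $\bar\eta$ from $\mathrm{Ind}_x\cap\nu$, the truth value of $t(\bar\eta)\in A$ depends only on $t$ and the pattern $p$ of $\bar\eta$. The function $e(t,p)$ giving this truth value is the *table* of $A$. We regard it as a real. If $\nu=\mathrm{Ord}$, we say that $A$ is *$x$-homogeneous*.

Throughout, $\Lambda=\omega_1^{\omega_1}$ in the sense of ordinal exponentiation. Thus $\omega_1<\Lambda<\omega_2$, $\operatorname{cf}\Lambda=\omega_1$, and $\Lambda$ is closed under ordinal sums and products. Every pattern of a tuple from $\mathrm{Ind}_x$ occurs below $\iota_\Lambda$.

**Lemma 2.2.** If $A$ is $x$-homogeneous below $\iota_\Lambda$ with table $e$, there is a unique $x$-homogeneous class $H_{x,e}$ with table $e$. It agrees with $A$ below $\iota_\Lambda$. For limit $\lambda>\omega_1$, the set $H_{x,e}\cap\iota_\lambda$ is computed absolutely from $x^\sharp$, $e$, $\lambda$ and $S\cap\lambda$.

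*Proof.* Put $t(\bar\eta)$ into $H_{x,e}$ iff $e$ says so. To see that this is well defined, suppose $t(\bar\eta)=t'(\bar\eta')$. Move $\bar\eta\cup\bar\eta'$ to a tuple of indiscernibles below $\iota_\Lambda$ with the same pattern. The equation is preserved, so the two table entries agree. The remaining assertions follow from (I2), Lemma 2.1(a) and $\omega_1=\min S$. ∎

## 3. Stationary logic over a homogeneous class

An *indecomposable* ordinal is one of the form $\omega^\eta$ with $\eta\ge1$. Call $\lambda$ *good* if it is indecomposable, $\lambda\ge\Lambda$ and $\lambda\in S$. The ordinal $\Lambda$ and all regular cardinals $\ge\omega_2$ are good.

**Theorem 3.1.** Let $A$ be $x$-homogeneous, and put $\mathfrak M_\lambda=(L_{\iota_\lambda}[x],\in,A\cap\iota_\lambda)$.

1. For good $\lambda$, $\mathfrak M_\lambda$ is club determined.
2. For good $\lambda<\mu$, the structures $\mathfrak M_\lambda$ and $\mathfrak M_\mu$ satisfy the same $\mathcal L(\mathtt{aa})$-sentences with elements of $\mathfrak M_\lambda$ as parameters.

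The proof takes place in the order that indexes the indiscernibles.

### 3.1. Types of labelled orders

A *labelled order* $\mathfrak a$ is a well-order with a labelling $\ell$ into $V_\omega$ such that all but countably many points have label $0$. An ordinal is regarded as a labelled order with all labels $0$.

A tuple $\bar a=(a_1,\dots,a_m)$, possibly empty, cuts $\mathfrak a$ into open intervals $\mathfrak a_0,\dots,\mathfrak a_m$, called its *pieces*. Let $\tau_0(\mathfrak a)=1$ if $\mathfrak a$ has uncountable cofinality, and $\tau_0(\mathfrak a)=0$ otherwise. Define
$$\tau_k(\mathfrak a,\bar a)=\big(\tau_k(\mathfrak a_0),\ell(a_1),\tau_k(\mathfrak a_1),\dots,\ell(a_m),\tau_k(\mathfrak a_m)\big),$$
$$\tau_{k+1}(\mathfrak a)=\{\tau_k(\mathfrak a,\bar a):\bar a\text{ a tuple from }\mathfrak a\}.$$
The empty tuple shows that $\tau_{k+1}$ determines $\tau_k$. We use two further properties.

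* **Extension.** If $\tau_{k+1}(\mathfrak a,\bar a)=\tau_{k+1}(\mathfrak b,\bar b)$, every enlargement of $\bar a$ is matched by a corresponding enlargement of $\bar b$ with the same $\tau_k$.
* **Erasure.** An equation $\tau_k(\mathfrak a,\bar a)=\tau_k(\mathfrak b,\bar b)$ passes to corresponding subtuples.

Extension is the definition applied to each piece. For erasure it suffices, working piece by piece, to treat the empty subtuple. For $k=0$, look at the last piece. For $k+1$, add an arbitrary tuple to $\bar a$, match it by extension, and erase at level $k$ by induction.

**Lemma 3.2.** For every $k$:

(a) Ordinals realize only countably many values of $\tau_k$, and each is realized below $\Lambda$.

(b) There is $\Lambda_k<\Lambda$ such that, for indecomposable $\rho\ge\Lambda_k$, $\tau_k(\rho)$ depends only on $\tau_0(\rho)$.

(c) For each labelled order $\mathfrak a$, the set $\tau_{k+1}(\mathfrak a)$ is countable.

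*Proof.* We prove (a) and (b) by induction. The case $k=0$ is clear.

If $\rho$ is indecomposable, the last piece of any tuple has type $\rho$, and the other pieces can be arbitrary ordinals below $\rho$. Thus $\tau_{k+1}(\rho)$ is determined by $\tau_k(\rho)$ and
$$D(\rho)=\{\tau_k(\alpha):\alpha<\rho\}.$$
The sets $D(\rho)$ form a well-ordered increasing chain of subsets of a countable set, so they take countably many values. By (a) for $k$ and $\operatorname{cf}\Lambda>\omega$, they are constant from some infinite $\Lambda_{k+1}\in[\Lambda_k,\Lambda)$ on. This proves (b).

It also shows that indecomposables realize countably many values of $\tau_{k+1}$. All of these occur below $\Lambda$, because $\Lambda_{k+1}\cdot\omega$ and $\Lambda_{k+1}\cdot\omega_1$ are below $\Lambda$. Every ordinal has the form $\alpha_0+1+\alpha_1+\dots+1+\alpha_m$ with each $\alpha_i$ zero or indecomposable. Erasure now gives (a).

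For (c), assume the domain of $\mathfrak a$ is an ordinal $\lambda$. Let $Z$ be the closure in $\lambda+1$ of the set of points with nonzero label. Then $Z$ is countable. Every open interval can be cut at no more than two points so that each piece either has all labels $0$ or has both endpoints in $Z$. By (a) and erasure, the intervals realize only countably many values of $\tau_k$. Hence so do the tuples. ∎

Below, $X$ and $Y$ are countable elementary submodels of a sufficiently large $H_\theta$. For $\mathfrak a\in X$, let $\mathfrak a^X$ be the same order with new labels: a point $a\in X$ gets the label $(\ell(a),1)$, and every other point gets $0$. All points with $\ell(a)\ne0$ lie in $X$, so the new label determines the old one.

**Lemma 3.3.** If $\mathfrak a\in X$, $\mathfrak b\in Y$ and $\tau_{k+3}(\mathfrak a)=\tau_{k+3}(\mathfrak b)$, then $\tau_k(\mathfrak a^X)=\tau_k(\mathfrak b^Y)$.

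*Proof.* Let $\mathfrak a^X_-$ be the initial segment of $\mathfrak a^X$ consisting of the points that are $\le$ some point of $X$. Always $\tau_0(\mathfrak a^X_-)=0$.

If $\tau_0(\mathfrak a)=0$, then $\mathfrak a^X_-=\mathfrak a^X$. If $\tau_0(\mathfrak a)=1$, some final segment of $\mathfrak a$ has all labels $0$ and has indecomposable type $\rho$. By elementarity, one such segment starts at a point of $X$. Therefore
$$\mathfrak a^X=\mathfrak a^X_-+\{\gamma\}+\rho,\tag{1}$$
where $\gamma$ and the points after it have label $0$.

In this case $\tau_{j+2}(\mathfrak a)$ determines $\tau_j(\rho)$. Indeed, $\tau_j(\rho)$ is the unique value $v$ for which there is a point $a$ such that, for all $a'>a$, the segment above $a'$ has $\tau_j$-value $v$.

By (1) and erasure, it is enough to prove $\tau_k(\mathfrak a^X_-)=\tau_k(\mathfrak b^Y_-)$. We do so by induction on $k$. The case $k=0$ is clear.

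Suppose $\tau_{k+4}(\mathfrak a)=\tau_{k+4}(\mathfrak b)$, and let $\bar a$ be a tuple from $\mathfrak a^X_-$. For each entry of $\bar a$, take the least point of $X$ at or above it. Call the resulting tuple $\bar\xi=(\xi_1,\dots,\xi_m)$. The type $\tau_{k+3}(\mathfrak a,\bar\xi)$ belongs to the countable set $\tau_{k+4}(\mathfrak b)\in Y$, and hence to $Y$. So a tuple $\bar\zeta\in Y$ realizes it in $\mathfrak b$.

Let $\mathfrak a_i\in X$ and $\mathfrak b_i\in Y$, for $i\le m$, be the pieces of $\bar\xi$ and $\bar\zeta$. By induction,
$$\tau_k((\mathfrak a_i)^X_-)=\tau_k((\mathfrak b_i)^Y_-).$$
For each $i<m$ with $\tau_0(\mathfrak a_i)=1$, let $\{\gamma_i\}+\rho_i$ and $\{\gamma_i'\}+\rho_i'$ be the final parts of $\mathfrak a_i^X$ and $\mathfrak b_i^Y$ given by (1). Then $\tau_{k+1}(\rho_i)=\tau_{k+1}(\rho_i')$.

Every entry of $\bar a$ outside $\bar\xi$ lies in one of these final parts. Match $\bar\xi$ with $\bar\zeta$ and each $\gamma_i$ with $\gamma_i'$. Match the entries of $\bar a$ in $\rho_i$ with a tuple in $\rho_i'$ of the same $\tau_k$. The resulting tuples have the same $\tau_k$ in $\mathfrak a^X_-$ and $\mathfrak b^Y_-$. By erasure, $\tau_k(\mathfrak a^X_-,\bar a)$ is realized in $\mathfrak b^Y_-$. The converse is symmetric. ∎

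### 3.2. Proof of Theorem 3.1

A *rule* is a set $R$ of pairs $(t,q)$, where $t$ is an $x$-term and $q$ is a possible value of $\tau_0(\mathfrak a,\bar\xi)$. If the domain of $\mathfrak a$ is a limit ordinal $\lambda$, put
$$R(\mathfrak a)=\{t(\iota_{\bar\xi}):(t,\tau_0(\mathfrak a,\bar\xi))\in R\},$$
$$\mathfrak M(\mathfrak a,\bar R)=(L_{\iota_\lambda}[x],\in,R_1(\mathfrak a),\dots,R_n(\mathfrak a)).$$
We treat free set variables as unary predicates.

**Claim.** For each $\mathcal L(\mathtt{aa})$-formula $\varphi$ there is $k$ such that, for all rules $\bar R$ and terms $\bar t$, the equation $\tau_k(\mathfrak a,\bar\xi)=\tau_k(\mathfrak b,\bar\zeta)$ implies
$$\mathfrak M(\mathfrak a,\bar R)\models\varphi(\bar t(\iota_{\bar\xi}))\iff\mathfrak M(\mathfrak b,\bar R)\models\varphi(\bar t(\iota_{\bar\zeta})).$$

We argue by induction on $\varphi$. For $\in$ and $=$, use indiscernibility. For a unary predicate take $k=1$. If $t(\iota_{\bar\xi})=t'(\iota_{\bar\xi'})$ witnesses membership in $R(\mathfrak a)$, match $\bar\xi'$ by extension. Erasure and indiscernibility then give a witness in $\mathfrak b$. Boolean connectives are immediate. For $\exists$, use (I2) and extension, increasing $k$ by one.

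Let $\varphi$ be $\mathtt{aa}\,s\,\psi$, and let $k$ work for $\psi$. We show that $k+3$ works for $\varphi$. Take any $X\ni\mathfrak a,\bar\xi,x^\sharp$ and any $Y\ni\mathfrak b,\bar\zeta,x^\sharp$. Lemma 3.3, applied to each piece, gives
$$\tau_k(\mathfrak a^X,\bar\xi)=\tau_k(\mathfrak b^Y,\bar\zeta).$$
By elementarity,
$$X\cap L_{\iota_\lambda}[x]=\{t(\iota_{\bar\alpha}):t\text{ a term},\ \bar\alpha\text{ from }X\cap\lambda\}.$$
So there are rules $\bar R'$, depending only on $\bar R$, such that $\mathfrak M(\mathfrak a^X,\bar R')$ is $\mathfrak M(\mathfrak a,\bar R)$ expanded by its intersection with $X$. The same rules work for $\mathfrak b$ and $Y$.

By induction, $\psi$ has the same truth value in the two expansions. Since $X$ and $Y$ were chosen independently, this value does not depend on either of them. Thus $\psi$ has one constant truth value on a club in each structure. This proves the Claim. Taking $\mathfrak b=\mathfrak a$, it also shows that every $\mathfrak M(\mathfrak a,\bar R)$ satisfies $\mathtt{aa}\,s\,\psi\vee\mathtt{aa}\,s\,\neg\psi$, with elements as parameters.

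Now let $\mathfrak a_\lambda$ be $\lambda$ with the point $\omega_1$ labelled $1$ and all other points labelled $0$. If $\omega_1$ occurs in $\bar\xi$, then $\tau_0(\mathfrak a_\lambda,\bar\xi)$ determines the pattern of $\iota_{\bar\xi}$, by Lemma 2.1(a). Every element has a representation in which $\omega_1$ occurs. So a single rule $R$ gives $R(\mathfrak a_\lambda)=A\cap\iota_\lambda$ for all good $\lambda$.

For part 2, let $\bar\xi<\lambda$ contain $\omega_1$. Its pieces in $\mathfrak a_\lambda$ and $\mathfrak a_\mu$ agree except for the last ones, which have types $\lambda$ and $\mu$. By Lemma 3.2(b), $\tau_k(\mathfrak a_\lambda,\bar\xi)=\tau_k(\mathfrak a_\mu,\bar\xi)$ for every $k$. Apply the Claim.

For part 1, suppose finitely many countable subsets of $\mathfrak M_\lambda$ are given as parameters. Choose a representation $t(\iota_{\bar\xi})$ for each of their elements. Give $\omega_1$ and the countably many indices used pairwise distinct nonzero labels. Then $A\cap\iota_\lambda$ and each parameter are defined by rules, so the dichotomy proved above applies. ∎

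## 4. Coding $C(\mathtt{aa})$

We use the definition in [KMV2]. Levels are indexed by $0$ and the limit ordinals:
$$J_0=\emptyset,\qquad J_{\alpha+\omega}=\mathrm{rud}_{\mathrm{Tr}}(J_\alpha\cup\{J_\alpha\}),$$
with unions at limits of limit ordinals. Simultaneously,
$$\mathrm{Tr}=\{(\alpha,\varphi(\bar a)):\alpha\text{ limit},\ \varphi\in\mathcal L(\mathtt{aa}),\ \bar a\in J_\alpha,\ (J_\alpha,\in,\mathrm{Tr}{\restriction}\alpha)\models\varphi(\bar a)\}.$$
Here $\mathrm{Tr}{\restriction}\alpha$ consists of the pairs with first coordinate below $\alpha$. Then $C(\mathtt{aa})=\bigcup_\alpha J_\alpha$.

An *expression* is a closed formal term built from constants $\dot J_\alpha$, symbols for the rudimentary functions, and a symbol for $y\mapsto y\cap\mathrm{Tr}$. Each expression has an evident value. By induction, $J_\alpha$ is the set of values of the expressions whose constants have indices below $\alpha$. Call this set of expressions $\mathrm{Exp}_\alpha$.

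A *statement* has one of the forms
$$E=E',\qquad E\in E',\qquad E\in\mathrm{Tr},\qquad \operatorname{rank}E=\beta,$$
where $E,E'$ are expressions and $\beta$ is an ordinal. Statements are finite sequences of ordinals, and we identify them with ordinals by Gödel coding. Let
$$B=\text{the class of true statements}.$$
If $\nu$ is an uncountable cardinal of $L$, the statements below $\nu$ are exactly those mentioning only ordinals below $\nu$. Thus $B\cap\nu$ is a diagram of $(J_\nu,\in,\mathrm{Tr}{\restriction}\nu)$.

Stationary logic respects interpretations. Suppose $D\subseteq M$ and $\pi:D\to N$ is onto. For countable $X\prec H_\theta$ containing these objects, $\pi[X\cap D]=X\cap N$. Hence a family $\mathcal F$ of countable subsets of $N$ contains a club iff the family of countable $s\subseteq M$ with $\pi[s\cap D]\in\mathcal F$ does. So $\mathcal L(\mathtt{aa})$-formulas about a definable quotient of a definable subset of $M$ translate uniformly into formulas about $M$. Club determinacy passes to such quotients, since countable parameters can be lifted along $\pi$.

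**Theorem 4.1.** Suppose $x^\sharp$ exists and $B$ is $x$-homogeneous below $\iota_\Lambda$ with table $e$. Then $B=H_{x,e}$, Club Determinacy holds, and $J_{\iota_\Lambda}\prec C(\mathtt{aa})$.

*Proof.* Form the structures $\mathfrak M_\lambda$ of Theorem 3.1 with $A=H_{x,e}$. The predicate of $\mathfrak M_\Lambda$ is $B\cap\iota_\Lambda$. Therefore $\mathfrak M_\Lambda$ satisfies the following.

1. The predicate consists of statements. Its equality part is an equivalence relation on expressions, respected by the other three parts. The quotient $(N,\in^N,T)$ is extensional. The rank part is a function from $N$ to the ordinals satisfying the usual recursion for rank.
2. The class of a compound expression satisfies in $N$ the $\Delta_0$ definition of the corresponding function, with $T$ in place of $\mathrm{Tr}$. The $\in^N$-members of $[\dot J_\alpha]$ are exactly the classes of the members of $\mathrm{Exp}_\alpha$.
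3. Every member of $T$ is a pair $(\alpha,\varphi(\bar a))$ with $\alpha$ a limit ordinal and $\bar a$ from $[\dot J_\alpha]$. Here ordinals of $N$ are identified with their ranks. For each $\varphi$, and all such $\alpha$ and $\bar a$,
$$(\alpha,\varphi(\bar a))\in T\iff([\dot J_\alpha],\in^N,T{\restriction}\alpha)\models\varphi(\bar a).$$

These assertions form a set of $\mathcal L(\mathtt{aa})$-sentences. By Theorem 3.1 they hold in $\mathfrak M_\lambda$ for every regular $\lambda\ge\omega_2$.

Fix such a $\lambda$. By (1), its quotient $N$ is well-founded, so we may take $N$ transitive. We show by induction on $\alpha$ that $T{\restriction}\alpha=\mathrm{Tr}{\restriction}\alpha$ and that every expression in $\mathrm{Exp}_\alpha$ has its true value in $N$.

Only the step from $\alpha$ to $\alpha+\omega$ needs an argument. By (2), $[\dot J_\alpha]=J_\alpha$. By (3), $T{\restriction}(\alpha+\omega)=\mathrm{Tr}{\restriction}(\alpha+\omega)$. Thus $y\cap T=y\cap\mathrm{Tr}$ for all $y\in J_{\alpha+\omega}$. By (2) and induction on expressions, every member of $\mathrm{Exp}_{\alpha+\omega}$ has its true value.

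It follows that $H_{x,e}\cap\lambda=B\cap\lambda$. Since $\lambda$ was arbitrary, $B=H_{x,e}$.

Every level of $C(\mathtt{aa})$ is now interpreted, with an ordinal parameter, in some $\mathfrak M_\lambda$. So it is club determined. Finally, Theorem 3.1(2) gives $J_{\iota_\Lambda}\prec J_\lambda\prec J_\mu$ for regular $\omega_2\le\lambda<\mu$. Hence $J_{\iota_\Lambda}\prec C(\mathtt{aa})$. ∎

## 5. Certificates

An *iterable pair* $(W,\mathcal I)$ consists of a countable transitive model $W$ of ZFC and a normal ideal $\mathcal I\in W$ on $\omega_1^W$, such that all its iterated generic ultrapowers of length at most $\omega_1$ are well-founded. We use three standard facts from the theory of $\mathbb P_{\max}$ ([Wo, Chapters 3–4], [La, §§1–2]).

* **(G1)** Being a code for an iterable pair is $\Pi^1_2$.
* **(G2)** If $z^\dagger$ exists, there is an iterable pair with $z\in W$.
* **(G3)** Every iterable pair has an iteration $j:(W,\mathcal I)\to(W^*,\mathcal I^*)$ of length $\omega_1$ with $j(\omega_1^W)=\omega_1$ and $\mathcal I^*=\mathrm{NS}_{\omega_1}\cap W^*$.

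Inside $W$, interpret stationary logic on structures of size at most $\aleph_1$ as follows. Write the structure as a continuous increasing union of countable sets $\langle A_\xi:\xi<\omega_1\rangle$. Declare $\mathtt{aa}\,s\,\varphi(s)$ true if $\{\xi:\neg\varphi(A_\xi)\}\in\mathcal I$. Since $\mathcal I$ is normal, the choice of sequence does not matter.

Carrying out the construction of §4 with this semantics gives a hierarchy $\langle J^{\mathcal I}_\alpha:\alpha<\omega_2^W\rangle$ and a set $B^{\mathcal I}\subseteq\omega_2^W$, both in $W$.

**Lemma 5.1.** For $j$ as in (G3), $j(B^{\mathcal I})=B\cap\omega_2^{W^*}$. Moreover, $W^*$ computes $S$ correctly below $\omega_2^{W^*}$.

*Proof.* A sequence $\langle A_\xi:\xi<\omega_1\rangle$ as above in $W^*$ enumerates a club of countable sets in $V$. A subset of $\omega_1$ in $W^*$ belongs to $\mathcal I^*$ iff it is nonstationary in $V$. By induction on formulas, the $\mathcal I^*$-semantics is therefore the true semantics for parameters in $W^*$. Induction on levels gives the first assertion.

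For the second, a limit ordinal below $\omega_2^{W^*}$ has cofinality $\omega$ or $\omega_1$ in $W^*$, and $\omega_1^{W^*}=\omega_1$. ∎

If $x^\sharp\in W$, then $W^*$ also computes its indiscernibles $\iota^x_\xi$ and the values of $x$-terms correctly. This is because the construction of models from $x^\sharp$ is absolute.

**Definition.** A *certificate* is a real coding $(x,x^\sharp,W,\mathcal I)$, where $(W,\mathcal I)$ is an iterable pair, $x^\sharp\in W$, and
$$W\models\text{“}B^{\mathcal I}\text{ is }x\text{-homogeneous below }\iota_\Lambda\text{”}.$$
Here $\Lambda$ and patterns are computed in $W$. The *table of the certificate* is the table computed in $W$.

By (G1), being a certificate is a lightface $\Pi^1_2$ property.

**Proposition 5.2 (ZFC).** Let $(W,\mathcal I)$ be iterable with $x^\sharp\in W$. A code for $(x,x^\sharp,W,\mathcal I)$ is a certificate iff $B$ is $x$-homogeneous below $\iota_\Lambda$. In that case $B=H_{x,e}$, where $e$ is the table of the certificate.

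*Proof.* Take $j$ as in (G3). The model $W^*$ computes $\Lambda$ correctly, and $\iota_\Lambda<\omega_2^{W^*}$. By Lemma 5.1, it is correct about homogeneity below $\iota_\Lambda$ and about the table. Now use the elementarity of $j$, which fixes reals, and Theorem 4.1. ∎

## 6. Determinacy gives a certificate

Assume $\boldsymbol\Sigma^1_3$ determinacy throughout this section. Then $M_1^\sharp(z)$ exists for every real $z$ [MSW]. In particular, $z^\sharp$ and $z^\dagger$ exist.

A pair $(z,\varphi)$ is a *code for* $\alpha$ if $\alpha$ is the unique ordinal such that $L[z]\models\varphi(\alpha,z,\omega_1)$. Here $\omega_1$ is always that of $V$. In this case $\alpha<\iota^z_{\omega_1+1}$.

The ordinals with codes form an initial segment, the second uniform indiscernible $u_2$. Indeed, by (I3), any ordinal below $\iota^z_{\omega_1+1}$ is definable from $z^\sharp$, $\omega_1$ and finitely many countable ordinals, and the latter can be coded by a real. Joining reals shows that $u_2$ is closed under ordinal-valued $x$-terms for every $x$. Also $\iota^x_\Lambda<u_2$, since $\iota^x_\Lambda$ is definable in $L[x^\sharp]$ from $x^\sharp$ and $\omega_1$.

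**Lemma 6.1.** The set of codes for members of $B$ is $\Sigma^1_3$.

*Proof.* Let $(W,\mathcal I)$ be iterable with $z^\sharp\in W$, and iterate it as in (G3). Then $\iota^z_{\omega_1+1}<\omega_2^{W^*}$. By Lemma 5.1, $(z,\varphi)$ codes a member of $B$ iff $W$ satisfies that it codes a member of $B^{\mathcal I}$. Such pairs exist by (G2). Quantifying existentially over them and over $z^\sharp$ gives a $\Sigma^1_3$ definition. ∎

**Lemma 6.2.** Let $x$ be a real, $t$ an $x$-term and $p$ a pattern. There is a real $\sigma$ such that the truth value of $t^{L[x]}(\bar\eta)\in B$ is the same for all tuples $\bar\eta<u_2$ of pattern $p$ that consist of uncountable cardinals of $L[\sigma]$.

*Proof.* Adding a dummy variable if necessary, we may assume that the tuples have the form
$$\gamma_1<\dots<\gamma_k<\omega_1<\eta_1<\dots<\eta_m.$$
Call $i$ *long* if $p$ requires $\eta_i\in S$, and *short* otherwise. Put $d_i(\xi)=\xi$ for long $i$ and $d_i(\xi)=\omega$ for short $i$.

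Let $D$ be the following well-order. First come the pairs $(j,n)$ with $1\le j\le k$ and $n<\omega$. Then come the triples $(\xi,i,\zeta)$ with $\omega\le\xi<\omega_1$, $1\le i\le m$ and $\zeta<d_i(\xi)$. Both parts are ordered lexicographically. The *height* of a pair is $\omega$, and that of a triple is $\xi$.

*Coding functions on $D$.* A *blueprint* consists of an Ehrenfeucht–Mostowski theory $\Sigma$ of ordinal indiscernibles for a model of $\mathrm{ZFC}+V=L[\dot z]$, together with Skolem terms $a_{j,n}$, $b_{i,n}(v)$ and $b_i(u,v)$. No well-foundedness is required, so coding a blueprint is an arithmetical property of a real.

Suppose $w$ codes a blueprint and $d\in D$ has height $\xi$. In the $\Sigma$-model generated by indiscernibles $\langle c_\beta:\beta<\xi+\omega\rangle$, take the element

* $a_{j,n}$, if $d=(j,n)$;
* $b_{i,\zeta}(c_\xi)$, if $d=(\xi,i,\zeta)$ and $i$ is short;
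* $b_i(c_\zeta,c_\xi)$, if $d=(\xi,i,\zeta)$ and $i$ is long.

Let $O_w(d)$ be the linear order of the ordinals of the model that belong to this element. If $w$ codes no blueprint, let $O_w(d)$ be empty. Let $h_w(d)$ be the order type of $O_w(d)$ if it is a well-order, and undefined otherwise.

A code for $O_w(d)$ is uniformly arithmetical in $w$ and a real coding an ordinal $\ge\xi+\omega$. The definition of $h_w$ is absolute to $L[w]$ and also makes sense for $\xi=\omega_1$. If $h_w$ is total on $D$, it is defined at all $(\omega_1,i,\zeta)$ as well, by indiscernibility for $L[w]$.

*The game.* Player I plays a real $w$ and player II plays a real $w'$. If $h_w$ or $h_{w'}$ is not total, let $d$ be least such that one of them is undefined at $d$. Player I loses if $h_w(d)$ is undefined, and otherwise II loses.

If both are total, put $h=\max(h_w,h_{w'})$ and
$$\gamma_j^*=\sup_n h(j,n),\qquad f_i^*(\xi)=\sup_{\zeta<d_i(\xi)}h(\xi,i,\zeta)\quad(\omega\le\xi\le\omega_1).$$
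Then II wins iff
$$t^{L[x]}(\gamma_1^*,\dots,\gamma_k^*,\omega_1,f_1^*(\omega_1),\dots,f_m^*(\omega_1))\in B.$$
This value is defined by a fixed formula from $x\oplus w\oplus w'$ and $\omega_1$ in $L[x\oplus w\oplus w']$. By Lemma 6.1, the payoff set of II is $\boldsymbol\Sigma^1_3$. Let $\sigma$ be a winning strategy for one of the players. From now on $w$ denotes the opponent's play and $\sigma(w)$ the response.

*Boundedness.* We claim:

> **(∗)** Let $d$ have height $\xi$, and let $\xi+\omega\le\theta<\omega_1$. If $h_w(d')$ is defined and $\le\theta$ for all $d'\le d$, then $h_{\sigma(w)}(d)$ is defined and $<(\theta^+)^{L[\sigma]}$.

The value is defined because $\sigma$ wins. Let $v$ be a real coding a $\mathrm{Col}(\omega,\theta)$-generic enumeration of $\theta$ over $L[\sigma]$. Such a real exists because $\sigma^\sharp$ does. The set of $w$ satisfying the hypothesis of (∗) is $\Sigma^1_1(v)$. So the codes for the corresponding orders $O_{\sigma(w)}(d)$ form a $\Sigma^1_1(\sigma,v)$ set of well-orders. By $\Sigma^1_1$ boundedness, their lengths are below $\omega_1^{L[\sigma,v]}=(\theta^+)^{L[\sigma]}$.

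*Realizing a given tuple.* Let $(\bar\gamma,\omega_1,\bar\eta)$ be a tuple as in the statement. Choose a real $z\ge_T\sigma$ such that, in $L[z]$:

* each $\gamma_j$ is countable and definable from $z$;
* each $\eta_i$ is definable from $z$ and $\omega_1$, and has cofinality $d_i(\omega_1)$.

To arrange the cofinality for long $i$, note that an ordinal with a code $(y,\varphi)$ has size at most $\omega_1$ in $L[y^\sharp]$. For short $i$, take codes $(y_n,\varphi_n)$ for a cofinal $\omega$-sequence and let $z$ compute $\langle y_n^\sharp,\varphi_n:n<\omega\rangle$.

There are now cofinal maps $q_j:\omega\to\gamma_j$ definable in $L[z]$ from $z$. There are also $z$-terms $f_i,g_i$ such that $f_i(\omega_1)=\eta_i$ and $g_i(\omega_1)$ is an increasing cofinal map from $d_i(\omega_1)$ to $\eta_i$. By indiscernibility, for every $\xi\in\mathrm{Ind}_z$,
$$\xi<f_1(\xi)<\dots<f_m(\xi)$$
are cardinals of $L[\sigma]$, and $g_i(\xi):d_i(\xi)\to f_i(\xi)$ is increasing and cofinal. By (I1), each $f_i(\xi)$ is below the next indiscernible, and each $\gamma_j$ is below the first.

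Let the opponent play a blueprint $w$ with $\Sigma=z^\sharp$ and with terms chosen so that
$$h_w(j,n)=q_j(n),\qquad h_w(\xi,i,\zeta)=\begin{cases}g_i(\iota^z_\xi)(\zeta)&i\text{ short},\\ g_i(\iota^z_\xi)(\iota^z_\zeta)&i\text{ long}.\end{cases}$$
Then $h_w$ is total, and so is $h_{\sigma(w)}$ by (∗).

The values of $h_w$ up to $(j,n)$ are bounded below $\gamma_j$. By (∗), $h_{\sigma(w)}(j,n)<\gamma_j$. Hence $\gamma_j^*=\gamma_j$.

Now let $\xi=\iota^z_\xi<\omega_1$. The values of $h_w$ at pairs, and at triples of smaller height, are below $\xi$. It follows that the values of $h_w$ up to $(\xi,i,\zeta)$ are bounded below $f_i(\xi)$. By (∗), $h_{\sigma(w)}(\xi,i,\zeta)<f_i(\xi)$. The values $h_w(\xi,i,\zeta)$ are cofinal in $f_i(\xi)$, so $f_i^*(\xi)=f_i(\xi)$.

This equation holds on a club of $\xi<\omega_1$. By indiscernibility for $L[z,w,\sigma(w)]$, it holds at $\omega_1$. So the run produces exactly the given tuple. Therefore $t^{L[x]}(\bar\gamma,\omega_1,\bar\eta)\in B$ iff $\sigma$ is a strategy for II. ∎

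Lemma 6.2 treats $x$-terms only at the indiscernibles of a stronger real, which has new terms of its own. The next argument closes this gap in $\omega$ steps.

**Theorem 6.3.** There is a real $x$ such that $B$ is $x$-homogeneous below $u_2$. Consequently, a certificate exists.

*Proof.* Using Lemma 6.2 countably often at each step, choose reals $x_0\le_T x_1\le_T\cdots$ such that:

> **(∗∗)** For every $x_n$-term $t'$ and every tuple $\bar\gamma$ from $\mathrm{Ind}_{x_{n+1}}\cap u_2$, the truth value of $t'^{\,L[x_n]}(\bar\gamma)\in B$ depends only on $t'$ and the pattern of $\bar\gamma$.

**Claim.** Every ordinal $\alpha$ equals $t'^{\,L[x_n]}(\bar\gamma)$ for some $n$, some $x_n$-term $t'$ and some $\bar\gamma$ from $\mathrm{Ind}_{x_{n+1}}$.

Fix an infinite set $K$ of uncountable cardinals above $\alpha$. Well-order the finite sets of ordinals by putting $a<b$ iff $\max(a\mathbin\triangle b)\in b$. Let $a_n$ be the least finite subset of $\mathrm{Ind}_{x_n}\cap(\alpha+1)$ such that $\alpha$ is the value of an $x_n$-term at members of $a_n\cup K$. It exists by (I3).

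Suppose $a_n\not\subseteq\mathrm{Ind}_{x_{n+1}}$. By (I3), each $\gamma\in a_n\setminus\mathrm{Ind}_{x_{n+1}}$ is the value of an $x_{n+1}$-term at members of $K$ and finitely many $x_{n+1}$-indiscernibles below $\gamma$. Replace each such $\gamma$ by those smaller indiscernibles. The resulting set is less than $a_n$. Since $L[x_n]$ is definable in $L[x_{n+1}]$, it follows that $a_{n+1}<a_n$. This cannot happen for every $n$, which proves the Claim.

Let $x=\bigoplus_n x_n^\sharp$. The relation in the Claim between $\alpha$ and $(n,t',\bar\gamma)$ is definable in $L[x]$ from $x$.

Let $t$ be an $x$-term taking ordinal values on indiscernibles. For $\bar\eta$ from $\mathrm{Ind}_x$, take the $<_{L[x]}$-least witness $(n,t',\bar\gamma)$ for $\alpha=t(\bar\eta)$. By indiscernibility, $n$ and $t'$ do not depend on $\bar\eta$, and $\bar\gamma=\bar s(\bar\eta)$ for fixed $x$-terms $\bar s$.

If $\bar\eta<u_2$, then $\bar\gamma<u_2$. By Lemma 2.1(b), the pattern of $\bar\gamma$ depends only on that of $\bar\eta$. By (∗∗), so does the truth value of $t(\bar\eta)\in B$.

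Since $\iota^x_\Lambda<u_2$, (G2) and Proposition 5.2 give a certificate. ∎

## 7. Proofs of the main theorems

**Lemma 7.1 (ZFC).** Let $r$ be a certificate coding $(x,x^\sharp,W,\mathcal I)$, with table $e$.

(a) Club Determinacy holds, and $C(\mathtt{aa})\subseteq L[r,S]$.

(b) The set of reals of $C(\mathtt{aa})$ is computed absolutely from $x^\sharp$ and $e$. Each of these reals is recursive in $e$.

(c) $C(\mathtt{aa})$ is elementarily equivalent to $(J^{\mathcal I}_{\iota_\Lambda})^W$.

*Proof.* (a) By Proposition 5.2 and Theorem 4.1, Club Determinacy holds and $B=H_{x,e}$. By Lemma 2.2, $B\cap\lambda\in L[r,S]$ for every regular $\lambda\ge\omega_2$. The level $J_\lambda$ is the transitive collapse of the structure coded by $B\cap\lambda$.

(b) Write an expression $E$ as $t(\bar\eta)$, where $\bar\eta$ is a tuple of indiscernibles of pattern $p$. Let $\underline n$ be a canonical expression with value $n$. The statement "$\underline n\in E$" is $t_n(\bar\eta)$, for terms $t_n$ obtained recursively from $t$ and $n$. Thus the natural numbers in the value of $E$ form the set
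$$\{n:e(t_n,p)=\text{true}\}.$$
Whether the values of $t$ are expressions is decided by $x^\sharp$. This proves (b).

(c) By Lemma 5.1, the map $j$ of (G3) embeds $(J^{\mathcal I}_{\iota_\Lambda})^W$ elementarily into $J_{\iota_\Lambda}$. By Theorem 4.1, $J_{\iota_\Lambda}\prec C(\mathtt{aa})$. ∎

**Proof of Theorem A.** By Theorem 6.3, the $\Pi^1_2$ set of certificates is nonempty. Under $\boldsymbol\Delta^1_2$ determinacy, every nonempty $\Pi^1_3$ set contains a $\Pi^1_3$ singleton, by Moschovakis's uniformization theorem [Mo, 6C]. So there is a certificate $r$ definable without parameters in second order arithmetic.

By Lemma 7.1(a), $C(\mathtt{aa})\subseteq L[r,S]=C^*(r)$. The inclusion is proper by Lemma 7.1(b), since the Turing jump of $e$ belongs to $L[r]$.

Over $V_\omega$, quantification over countable sets is full second order quantification. Hence $r\in C^2(\omega)$. Also $S\cap\lambda\in C^*\subseteq C^2(\omega)$ for every $\lambda$. Therefore $L[r,S]\subseteq C^2(\omega)$.

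For the last assertion we use Woodin's correctness theorem: a true $\Sigma^1_3$ sentence holds in $M_1[g]$ whenever $g$ is $\mathrm{Col}(\omega,\delta)$-generic over $M_1$, where $\delta$ is the Woodin cardinal of $M_1$ (see [MSW, §1]). Such a $g$ exists in $L[M_1^\sharp]$. The sentence "there is a certificate" is $\Sigma^1_3$. By Shoenfield absoluteness, its witness in $M_1[g]$ is a true certificate. Lemma 7.1 now gives $C(\mathtt{aa})\subsetneq C^*(M_1^\sharp)$. ∎

**Proof of Theorem B.** Take a certificate $r\in V$. By Shoenfield absoluteness, $r$ is a certificate in $V'$, with the same $x^\sharp$, $W$, $\mathcal I$ and $e$. Lemma 7.1 is a theorem of ZFC, so it applies in both models. This gives (1) and (2).

In each model $B=H_{x,e}$, which is computed absolutely from $x^\sharp$, $e$ and that model's class $S$. If $S^{V'}=S^V$, the two classes $B$ coincide. Hence so do the two hierarchies. This gives (3). ∎

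**Remark.** The definition of $C(\mathcal L)$ in [KMV1] omits the predicate $\mathrm{Tr}$. Theorem A holds for that definition too. The older version of $C(\mathtt{aa})$ is contained in the one used here, because $\mathrm{Tr}$ supplies the $\mathcal L(\mathtt{aa})$-theory of every structure in $C(\mathtt{aa})$. The proof that $L[r,S]\subseteq C^2(\omega)$ is the same for both definitions.
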